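\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\imm}{im}
\newcommand{\de}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}

\title{On the Angella-Tomassini inequality and the $\del\delbar$-Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Angella-Tomassini inequality for Bott-Chern and Aeppli cohomologies, and of the fact that its equality case is the $\del\delbar$-Lemma. The proof consists of one exact sequence and one chain of four subspaces.
\end{abstract}

\maketitle

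\section*{Introduction}

The Hodge numbers of a compact K\"ahler manifold add up to its Betti numbers. On an arbitrary compact complex manifold $X$ they only give an upper bound, as A. Fr\"olicher showed by means of the spectral sequence that bears his name, see \cite{frolicher}.

One may ask for a similar bound in terms of the {\em Bott-Chern} and {\em Aeppli} cohomologies,
$$ H_{BC} \;:=\; \frac{\ker\del\cap\ker\delbar}{\imm\del\delbar} \qquad\text{ and }\qquad H_{A} \;:=\; \frac{\ker\del\delbar}{\imm\del+\imm\delbar} \;. $$
Such a bound was found by D. Angella and A. Tomassini in \cite{angella-tomassini}. They also proved that it is attained exactly when $X$ satisfies the {\em $\del\delbar$-Lemma}, the property of compact K\"ahler manifolds from which P. Deligne, Ph. Griffiths, J. Morgan and D. Sullivan deduced formality (see \cite{dgms}).

The proof in \cite{angella-tomassini} starts from the six auxiliary spaces and the two exact sequences of J. Varouchas, \cite{varouchas}, and from Fr\"olicher's inequality. In the equality case, it corrects a closed form until all its pure-type components are closed, and it concludes by Poincar\'e duality and by the duality between $H_{BC}$ and $H_A$. A version for bounded double complexes is in \cite{angella-tomassini-2}. Another proof, outlined in \cite{angella} and carried out by J. Stelzig in \cite{stelzig}, is a count of indecomposable summands. It rests on the theorem that bounded double complexes split into squares and zigzags (see also \cite{khovanov-qi}).

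The work closest to ours is that of J. Stelzig and S.~O. Wilson, \cite[\S3]{stelzig-wilson}. They observe that a commutator identity forces $\de$ to act as zero on $\de^c$-cohomology. From this they obtain a long exact sequence in which $H_{\de}\oplus H_{\de^c}$ lies between the cohomologies of the complexes $\ker\de^c$ and $\operatorname{coker}\de^c$. The equality case of the resulting inequality is a property weaker than the $\del\delbar$-Lemma, and they reach $H_{BC}$ and $H_A$ by a further comparison, which involves the purity of the Hodge structure.

\medskip

The aim of this note is to prove the theorem of Angella and Tomassini, \cite[Theorems A and B]{angella-tomassini}, directly from the definitions. Below, the letter $h$ denotes the dimension of a cohomology group, and $b_k$ is the $k$-th Betti number.

\smallskip
\noindent{\bfseries Theorem} (see Theorem \ref{thm:inequality} and Theorem \ref{thm:equality}){\bfseries.}\
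{\itshape
Every compact complex manifold $X$ satisfies
$$ h^{p,q}_{BC}+h^{p,q}_{A} \;\geq\; h^{p,q}_{\del}+h^{p,q}_{\delbar} \qquad\text{ and }\qquad h^k_{BC}+h^k_{A} \;\geq\; 2\,b_k $$
for all $p,q,k\in\N$. The $\del\delbar$-Lemma holds on $X$ precisely when $h^k_{BC}+h^k_{A}=2\,b_k$ for all $k\in\N$.
}
\smallskip

From \cite{stelzig-wilson} we take the use of $H_{\de}\oplus H_{\de^c}$ and of the commutator identity. Our contribution is to place this sum directly between $H_{BC}$ and $H_A$, and to notice that the two error terms are $V_3/V_1$ and $V_4/V_2$ for a chain of spaces of forms $V_1\subseteq V_2\subseteq V_3\subseteq V_4$ in which $V_1=V_4$ is the $\del\delbar$-Lemma. Both implications in the equality case then follow at once. No spectral sequence, duality, conjugation, induction or decomposition theorem is involved, and the only outside fact we need is that the Betti numbers of $X$ are finite.

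The same chain gives a quantitative form of the characterization in each degree, see Corollary \ref{cor:degreewise}.

\section{Preliminaries and notation}\label{sec:preliminaries}

Throughout, $X$ is a compact complex manifold. Kernels and images are taken in the space $\bigoplus_{p,q}\wedge^{p,q}X$ of all smooth complex forms, so forms are not assumed to be of pure type. For an operator $D$ with $D^2=0$, we write $H_D:=\ker D/\imm D$. A superscript $k$, respectively $p,q$, selects the part of total degree $k$, respectively of bi-degree $(p,q)$. We put
$$ b_k \;:=\; \dim_\C H^k_{\de}\;,\qquad h^{p,q}_\sharp \;:=\; \dim_\C H^{p,q}_\sharp\;,\qquad h^k_\sharp \;:=\; \dim_\C H^k_\sharp \;=\; \sum_{p+q=k}h^{p,q}_\sharp\;, $$
where $\sharp$ is one of $\del$, $\delbar$, $BC$, $A$. As in \cite{angella-tomassini}, the {\em $\del\delbar$-Lemma} is the condition
$$ \imm\de\cap\ker\del\cap\ker\delbar \;=\; \imm\del\delbar \;. $$

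\medskip

Along with $\de=\del+\delbar$, we use
$$ \delta \;:=\; \del-\delbar \;, $$
which is $\de^c$ up to a non-zero constant. One has $\de^2=\delta^2=0$ and $\delta\de=-\de\delta=2\,\del\delbar$. The pairs $(\de,\delta)$ and $(\del,\delbar)$ span the same space of operators, so they have the same common kernel and the same sum of images. Therefore
\begin{equation}\label{eq:same-groups}
H_{BC} \;=\; \frac{\ker\de\cap\ker\delta}{\imm\de\delta} \qquad\text{ and }\qquad H_{A} \;=\; \frac{\ker\de\delta}{\imm\de+\imm\delta} \;,
\end{equation}
and the $\del\delbar$-Lemma reads
\begin{equation}\label{eq:lemma}
\imm\de\cap\ker\delta \;=\; \imm\de\delta \;.
\end{equation}

\medskip

Let $S$ and $W$ act on $\wedge^{p,q}X$ as multiplication by $(-1)^q$ and by $p-q$, respectively. The involution $S$ commutes with $\del$ and anti-commutes with $\delbar$. Hence $S\de=\delta S$, and so
\begin{equation}\label{eq:betti}
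\dim_\C H^k_{\delta} \;=\; b_k \;.
\end{equation}
Since $\del$ raises $p-q$ by one and $\delbar$ lowers it by one, we have $W\del-\del W=\del$ and $W\delbar-\delbar W=-\delbar$. Subtracting, we obtain
\begin{equation}\label{eq:commutator}
W\delta-\delta W \;=\; \de \;.
\end{equation}
This is the commutator identity of \cite[Proposition 3.2]{stelzig-wilson}.

\section{Proof of Theorems \ref{thm:inequality} and \ref{thm:equality}}\label{sec:main}

Both inequalities come from the following sequence of Mayer-Vietoris type.

\begin{prop}\label{prop:sequence}
Let $(D_1,D_2)$ be either $(\del,\delbar)$ or $(\de,\delta)$, and set $\varphi[x]:=([x],[x])$ and $\psi([x],[y]):=[x-y]$. Then the sequence
$$ 0 \to \frac{\imm D_1\cap\imm D_2}{\imm D_1D_2} \to H_{BC} \stackrel{\varphi}{\longrightarrow} H_{D_1}\oplus H_{D_2} \stackrel{\psi}{\longrightarrow} H_A \to \frac{\ker D_1D_2}{\ker D_1+\ker D_2} \to 0 $$
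is exact. Its maps preserve the bi-degree for the first pair, and the total degree for the second.
\end{prop}

\begin{proof}
By \eqref{eq:same-groups}, the groups $H_{BC}$ and $H_A$ have the same expression in terms of $D_1$ and $D_2$ in both cases. The inclusions $\imm D_1D_2\subseteq\imm D_j\subseteq\ker D_j\subseteq\ker D_1D_2$, for $j=1,2$, show that all the maps are well defined. By definition, $\ker\varphi$ consists of the classes of the forms in $\imm D_1\cap\imm D_2$, and $\imm\psi$ consists of the classes of the forms in $\ker D_1+\ker D_2$. Also, $\psi\varphi=0$. Finally, if $\psi([x],[y])=0$, write $x-y=D_1u+D_2v$. Then
$$ z \;:=\; x-D_1u \;=\; y+D_2v $$
lies in $\ker D_1\cap\ker D_2$, and $\varphi[z]=([x],[y])$.
\end{proof}

We name the two end terms of the sequence for $(\de,\delta)$:
$$ K \;:=\; \frac{\imm\de\cap\imm\delta}{\imm\de\delta} \qquad\text{ and }\qquad Q \;:=\; \frac{\ker\de\delta}{\ker\de+\ker\delta} \;. $$

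\begin{thm}\label{thm:inequality}
On a compact complex manifold, for all $p,q,k\in\N$,
\begin{equation}\label{eq:bigraded}
h^{p,q}_{BC}+h^{p,q}_{A} \;\geq\; h^{p,q}_{\del}+h^{p,q}_{\delbar}
\end{equation}
and
\begin{equation}\label{eq:total}
h^k_{BC}+h^k_{A} \;=\; 2\,b_k+\dim_\C K^k+\dim_\C Q^k \;\geq\; 2\,b_k \;.
\end{equation}
\end{thm}

\begin{proof}
In an exact sequence $0\to E_1\to\cdots\to E_5\to0$ of vector spaces, finite-dimensional or not, one has $\dim E_2+\dim E_4=\dim E_1+\dim E_3+\dim E_5$. Apply this to Proposition \ref{prop:sequence}. The pair $(\del,\delbar)$ in bi-degree $(p,q)$ gives \eqref{eq:bigraded}. The pair $(\de,\delta)$ in degree $k$ gives \eqref{eq:total}, in view of \eqref{eq:betti}.
\end{proof}

\begin{rem}
For the pair $(\del,\delbar)$, the end terms are two of the six spaces of \cite{varouchas}. The dimension count in that case recovers an identity which is obtained in \cite{angella-tomassini} by combining the two sequences of Varouchas.
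\end{rem}

\medskip

It remains to decide when $K$ and $Q$ vanish.

\begin{thm}\label{thm:equality}
The $\del\delbar$-Lemma holds on a compact complex manifold if and only if $h^k_{BC}+h^k_{A}=2\,b_k$ for all $k\in\N$.
\end{thm}

\begin{proof}
Consider the chain of graded subspaces
$$ \underbrace{\imm\de\delta}_{V_1} \;\subseteq\; \underbrace{\de(\ker\delta)}_{V_2} \;\subseteq\; \underbrace{\imm\de\cap\imm\delta}_{V_3} \;\subseteq\; \underbrace{\imm\de\cap\ker\delta}_{V_4} \;. $$
The outer inclusions hold because $\imm\delta\subseteq\ker\delta$. The middle one holds because $\delta x=0$ implies $\de x=-\delta Wx$, by \eqref{eq:commutator}.

The operator $\de$ maps $\ker\de\delta=\ker\delta\de$ onto $V_4$, and $\de x$ lies in $V_2$ exactly when $x$ lies in $\ker\de+\ker\delta$. Hence
\begin{equation}\label{eq:quotients}
K^k \;=\; (V_3/V_1)^k \qquad\text{ and }\qquad Q^k \;\simeq\; (V_4/V_2)^{k+1} \;.
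\end{equation}
Since the Betti numbers are finite, \eqref{eq:total} shows that $h^k_{BC}+h^k_{A}=2\,b_k$ for all $k$ if and only if $V_1=V_3$ and $V_2=V_4$. As the four spaces are nested, this happens if and only if $V_1=V_4$, which is the $\del\delbar$-Lemma \eqref{eq:lemma}.
\end{proof}

\begin{rem}
The middle inclusion is the step that breaks down for the pair $(\del,\delbar)$. There it would say that $\del(\ker\delbar)\subseteq\imm\delbar$, which is false whenever $X$ carries a holomorphic form that is not closed, as the Iwasawa manifold does.
\end{rem}

\begin{rem}
The proofs apply word for word to any double complex over a field of characteristic different from $2$, bounded or not, whose total complex (formed with direct sums) has finite-dimensional cohomology in each degree.
\end{rem}

\medskip

We close by reading the chain one degree at a time. Set
$$ \Delta^k \;:=\; h^k_{BC}+h^k_A-2\,b_k \qquad\text{ and }\qquad \ell^k \;:=\; \dim_\C\ker\left(H^k_{BC}\to H^k_{\de}\right) \;, $$
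with $\Delta^{-1}=0$. Thus $\ell^k$ measures the failure of the $\del\delbar$-Lemma on $k$-forms.

\begin{cor}\label{cor:degreewise}
On a compact complex manifold, for all $k\in\N$,
$$ \ell^k \;\leq\; \Delta^{k-1}+\Delta^k \qquad\text{ and }\qquad \Delta^k \;\leq\; \ell^k+\ell^{k+1} \;. $$
In particular, if $\Delta^{k-1}=\Delta^k=0$, then the $\del\delbar$-Lemma holds for $k$-forms.
\end{cor}

\begin{proof}
We have $\ell^k=\dim_\C(V_4/V_1)^k$, while \eqref{eq:total} and \eqref{eq:quotients} give
$$ \Delta^k \;=\; \dim_\C(V_3/V_1)^k+\dim_\C(V_4/V_2)^{k+1} \;. $$
As $V_2\subseteq V_3$, it follows that
$$ \ell^k \;\leq\; \dim_\C(V_4/V_2)^k+\dim_\C(V_3/V_1)^k \;\leq\; \Delta^{k-1}+\Delta^k \;. $$
The second inequality holds because $V_3/V_1$ is a subspace, and $V_4/V_2$ a quotient, of $V_4/V_1$.
\end{proof}

Summing the formula for $\Delta^k$ over all degrees gives
$$ \sum_k\Delta^k \;=\; \sum_k\ell^k+\dim_\C(V_3/V_2) \;. $$
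The equality $V_2=V_3$, under which the last term disappears, is the $\de\de^c+3$-condition of \cite{stelzig-wilson}.

\begin{thebibliography}{9}

\bibitem{angella}
D. Angella, On the Bott-Chern and Aeppli cohomology, \texttt{arXiv:1507.07112}.

\bibitem{angella-tomassini}
D. Angella, A. Tomassini, On the $\partial\overline\partial$-Lemma and Bott-Chern cohomology, {\em Invent. Math.} \textbf{192} (2013), no.~1, 71--81, \texttt{arXiv:1402.1954}.

\bibitem{angella-tomassini-2}
D. Angella, A. Tomassini, Inequalities \`a la Fr\"olicher and cohomological decompositions, {\em J. Noncommut. Geom.} \textbf{9} (2015), no.~2, 505--542.

\bibitem{dgms}
P. Deligne, Ph. Griffiths, J. Morgan, D. Sullivan, Real homotopy theory of K\"ahler manifolds, {\em Invent. Math.} \textbf{29} (1975), no.~3, 245--274.

\bibitem{frolicher}
A. Fr\"olicher, Relations between the cohomology groups of Dolbeault and topological invariants, {\em Proc. Nat. Acad. Sci. U.S.A.} \textbf{41} (1955), no.~9, 641--644.

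\bibitem{khovanov-qi}
M. Khovanov, Y. Qi, A faithful braid group action on the stable category of tricomplexes, {\em SIGMA} \textbf{16} (2020), Paper No.~019.

\bibitem{stelzig}
J. Stelzig, On the structure of double complexes, {\em J. Lond. Math. Soc. (2)} \textbf{104} (2021), no.~2, 956--988, \texttt{arXiv:1812.00865}.

\bibitem{stelzig-wilson}
J. Stelzig, S.~O. Wilson, A $dd^c$-type condition beyond the K\"ahler realm, {\em J. Inst. Math. Jussieu} \textbf{23} (2024), \texttt{arXiv:2208.01074}.

\bibitem{varouchas}
J. Varouchas, Propri\'et\'es cohomologiques d'une classe de vari\'et\'es analytiques complexes compactes, {\em S\'eminaire d'analyse P. Lelong-P. Dolbeault-H. Skoda, ann\'ees 1983/1984}, 233--243, Lecture Notes in Math., \textbf{1198}, Springer, Berlin, 1986.

\end{thebibliography}

\end{document}
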